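\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Positive energy, the Penrose inequality and bubbles in the BTZ
compactification of five-dimensional general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Five-dimensional general relativity with a negative cosmological constant
compactifies to $AdS_3$ on any Riemann surface $\Sigma$ of genus $g>1$. We
prove sharp energy bounds for maximal initial data with these asymptotics,
assuming neither symmetry nor smallness. If no essential loop of $\Sigma$
is contractible in the interior, global $AdS_3\times\Sigma$ minimizes the
energy. If the same holds for the loops of $S^1\times\Sigma$, the BTZ black
hole times $\Sigma$ minimizes the energy at fixed horizon area. A
topological condition cannot be avoided: in every genus, an open set of
surfaces admits smooth vacuum bubbles of arbitrarily negative energy.
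\end{abstract}

\maketitle

A compactification without supersymmetry need not have a ground state. The
standard example is Kaluza-Klein theory on a circle, which has smooth bubble
initial data of arbitrarily negative energy \cite{bubble}. Horowitz and
Myers conjectured that the energy is bounded below for asymptotically
locally $AdS_5$ spaces with a flat boundary \cite{hm}. With this conjecture
in mind, Kiem and Park solved the five-dimensional Einstein equations for
static metrics that depend on one coordinate and contain a Riemann surface
$\Sigma$ of constant size \cite{kp}. They found that the genus must exceed
one and that the other factor belongs to the BTZ family \cite{btz}, whose
lowest regular member is global $AdS_3$. They took this as a hint that a
negative cosmological constant might exclude bubbles. Since then, Brendle
and Hung have proved the time-symmetric Horowitz-Myers conjecture \cite{bh},
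and many other mass inequalities have been found for spaces of asymptotically
constant curvature \cite{ah,ln}. Positive energy is also known for internal
spaces with a parallel spinor, given a compatible spin structure \cite{dai},
and in $2+1$ dimensions \cite{wutte}. None of these theorems covers
$AdS_3\times\Sigma$. Its curvature is not asymptotically constant, $\Sigma$
has no parallel spinor, and a three-dimensional argument misses the
Kaluza-Klein modes. To our knowledge, no nonlinear energy bound has been
proved for this compactification without a symmetry assumption.

In this paper we prove a positive energy theorem and a Penrose inequality
for it, under conditions on the fundamental group. The solutions of
\cite{kp} saturate both. The proof uses the minimal hypersurfaces of Ryu and
Takayanagi \cite{rt} to descend by one dimension, in the manner of
\cite{sy,bh}, and then applies a new inequality for three-manifolds. We also
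construct vacuum data in which loops of $\Sigma$ contract and the energy is
unbounded below. The stability of this sector therefore depends on the
topology of the interior.

We use units in which the action is $\int\sqrt{-g^{(5)}}\,(R^{(5)}+6)$. The
solutions of \cite{kp} are then
\begin{equation}
-(r^2-m)\,dt^2+\frac{dr^2}{r^2-m}+r^2d\theta^2+\gamma ,
\qquad \theta\sim\theta+2\pi ,
\label{btz}
\end{equation}
where $\gamma$ is a metric of curvature $-2$ on $\Sigma$, with area
$A_0=2\pi(g-1)$. Global $AdS_3$ has $m=-1$. On a maximal slice $(M,G)$, in
vacuum or with matter of nonnegative energy density, the Hamiltonian
constraint implies
\begin{equation}
R_G\ge-6 .
\label{constraint}
\end{equation}
We take $M$ to be a smooth connected oriented four-manifold. Its boundary,
the horizon, is compact and minimal, and may be empty or disconnected.
Outside a compact set $M$ is $(s_0,\infty)\times S^1\times\Sigma$, with
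\begin{equation}
G=G_\mu+e^{-2s}q+o(e^{-2s}),\qquad
G_\mu=ds^2+r^2d\theta^2+\gamma,\qquad
r=e^s+\tfrac14\mu(\theta)e^{-s}.
\label{asym}
\end{equation}
The error is measured with $G_\mu$, together with two derivatives. The
smooth function $\mu$ is the Brown-Henneaux mass aspect \cite{brown}. The
term $q(\theta)$, a smooth family of traceless symmetric tensors on
$\Sigma$, allows for the normalizable falloff of the massless moduli. The
energy is $A_0m/8G_5$, where $G_5$ is Newton's constant and
$m=\frac1{2\pi}\int_0^{2\pi}\mu\,d\theta$, in agreement with
Eq.~(\ref{btz}). Let ${\cal A}$ be the infimum of the three-volumes of the
boundaries of regions that contain a neighborhood of infinity, counting any
part that lies on $\partial M$. For an outer minimizing horizon, ${\cal A}$
is its total area. We will prove three statements.

(I) {\em If $\pi_1(\Sigma)\to\pi_1(M)$ is injective, then}
\begin{equation}
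m+1\ \ge\ \Big|\frac1{2\pi}\int_0^{2\pi}\mu\,e^{i\theta}d\theta\Big| .
\label{pet}
\end{equation}

(II) {\em If $\pi_1(S^1\times\Sigma)\to\pi_1(M)$ is injective, then}
\begin{equation}
m\ \ge\ \Big(\frac{\cal A}{2\pi A_0}\Big)^2 .
\label{penrose}
\end{equation}

(III) {\em Suppose that $(\Sigma,\gamma)$ has an orientation reversing
isometric involution whose fixed curves have total length $\ell>2(g-1)$, or
that it is sufficiently close to such a surface. Then there are complete
metrics without boundary that obey Eq.~(\ref{asym}) and $R_G=-6$, with $m$
equal to any prescribed negative number.}

We begin with the three-dimensional inequality. Let $N$ be a compact
connected oriented Riemannian three-manifold whose boundary components have
genus $g$, and let $u>0$ be a smooth function on it. For a surface with unit
normal $\nu$ and mean curvature $H={\rm div}\,\nu$, put
$h=H+\partial_\nu\ln u$. Let $S$ be a boundary component and let $d$ be the
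distance from $S$. {\em Suppose that $\pi_1(S)\to\pi_1(N)$ is injective,
that $h>0$ on $\partial N$ for the outward normal, and that
\begin{equation}
R_N-\frac{2\Delta u}{u}\ \ge\ -6-4b\,{\bf 1}_{\{d>D\}}
\label{hyp}
\end{equation}
for some constants $b,D\ge0$. If $h>be^{-2D}$ on $S$, then}
\begin{equation}
\int_S\frac{dA}{h-be^{-2D}}\ \ge\ 2\pi(g-1).
\label{key}
\end{equation}
The model is $ds^2+\gamma$ with $u=e^s$, where $h=1$. Our proof uses Stern's
level set method \cite{stern} and the equation of Hirsch, Kazaras and Khuri
\cite{hkk}. These tools were applied to weighted curvature bounds with
toroidal sections in \cite{spectral}. The sharp dependence on the genus will
come from the last term of Eq.~(\ref{X}).

We first simplify the topology. If the metric of $N$ is multiplied by $u$,
the mean curvature of a surface becomes $u^{-1/2}h$. In this conformal
metric $\partial N$ is strictly mean convex, and the minimal surfaces are
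those with $h=0$. By a theorem of Meeks and Yau \cite{my}, $\pi_2(N)$ is
generated as a $\pi_1$-module by finitely many disjoint minimal spheres,
each embedded or doubly covering an embedded projective plane. We cut along
them and keep the piece $N_1$ that contains $S$. Filling its spherical
boundaries with balls gives a manifold $\hat N_1$ with $\pi_2=0$, which is
irreducible by the Poincar\'e conjecture.

Next we minimize area in the isotopy class of $S$ in $N_1$. By the theorem
of Meeks, Simon and Yau \cite{msy}, a minimizing sequence converges to
disjoint embedded minimal surfaces. Moreover, after surgeries along discs
and the removal of small components, its members are isotopic to parallel
copies of these surfaces, or of their double covers in the one-sided case.
Since $S$ is incompressible, each surgery only splits off a sphere, and that
sphere bounds a ball in $\hat N_1$. We thus obtain a minimal surface $S_-$
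isotopic to $S$ in $\hat N_1$, after cutting along it if it is one-sided.
Disjoint isotopic incompressible surfaces bound a product \cite{wald}. The
region $N'\subset N_1$ between $S$ and $S_-$ is therefore $S\times[0,1]$
with finitely many balls removed, and $h=0$ on $\partial N'\setminus S$.

Returning to the original metric, we solve
\begin{equation}
\Delta U=2|\nabla U| \ \ {\rm on}\ N',\qquad U|_S=1,\qquad U|_{S_-}=0,
\label{U}
\end{equation}
with Neumann conditions on the spheres. If the coefficient $2$ is replaced
by any number in $[0,2]$, the maximum principle gives $0\le U\le1$, and
elliptic estimates then bound $U$ in $W^{2,p}$. A solution thus exists by
the Leray-Schauder theorem. It lies in $W^{3,p}$ for all finite $p$, hence
in $C^2$, and it is smooth where $w=|\nabla U|$ is positive. The strong
maximum principle gives $0<U<1$ away from $S\cup S_-$, and $w>0$ on
$S\cup S_-$. Sard's theorem holds for $W^{3,p}$ functions of three variables
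when $p>3$ \cite{figalli}, so almost every level set $S_t=\{U=t\}$ is
regular.

The regular level sets satisfy
\begin{equation}
\chi(S_t)\le2-2g .
\label{euler}
\end{equation}
To see this, cap the boundary circles of $S_t$ by disjoint discs in the
removed balls, which can only increase $\chi$. The capped surface separates
the two ends of $S\times[0,1]$. One of its components therefore projects to
$S$ with nonzero degree, and so has genus at least $g$. No component is a
sphere. A sphere would bound a ball, and the maximum principle and the
Neumann condition would force $U\equiv t$ on the part of $N'$ inside it,
contradicting regularity.

Now let $Y=\nabla\ln u$ and consider the vector field
\begin{equation}
X=\nabla w-wY+2z\nabla U,\qquad z=\frac{2U-w}{2U+w}\in[-1,1].
\label{X}
\end{equation}
The denominator never vanishes, so $z$ is Lipschitz. Where $w>0$, let
$\nu=\nabla U/w$, and let $k$, $H$ and $K$ be the second fundamental form,
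the mean curvature and the Gauss curvature of the level set. Equation
(\ref{U}) says that $\nabla\ln w=(2-H)\nu+\tau$ with $\tau$ tangential. The
Bochner and Gauss formulas give
\begin{equation}
\frac{\Delta w}{w}=|\tau|^2+\tfrac12|k|^2+\tfrac12H^2+2(2-H)
+\tfrac12R_N-K .
\end{equation}
We insert Eq.~(\ref{hyp}), with $\Delta u/u={\rm div}\,Y+|Y|^2$, and use
$|k|^2\ge H^2/2$ and $|Y|^2-Y\cdot\nabla\ln w\ge-\frac14|\nabla\ln w|^2$.
The result is
\begin{equation}
w^{-1}{\rm div}(\nabla w-wY)\ \ge\ \tfrac12H^2-H-K-2b\,{\bf 1}_{\{d>D\}} .
\end{equation}
Since $\partial_\nu z=-\frac12(1-z^2)(2-H-w/U)$ and $w/U=2(1-z)/(1+z)$, the
remaining term of $X$ obeys
\begin{equation}
w^{-1}{\rm div}(2z\nabla U)=4z^2+(1-z^2)H .
\end{equation}
The sum of the terms in $H$ and $z$ is
$\frac12(H-z^2)^2+4z^2-\frac12z^4\ge0$. Hence
\begin{equation}
{\rm div}\,X\ \ge\ -w\left(K+2b\,{\bf 1}_{\{d>D\}}\right).
\label{divX}
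\end{equation}

To integrate this across the critical points, replace $w$ by
$w_\epsilon=(w^2+\epsilon)^{1/2}$ in the first two terms of $X$, and call
the result $X_\epsilon$. Bochner's formula gives
$w_\epsilon\Delta w_\epsilon\ge2\nabla w\cdot\nabla U
+{\rm Ric}(\nabla U,\nabla U)$ almost everywhere. As $U\in C^2$, it follows
that ${\rm div}\,X_\epsilon$ is bounded below uniformly in $\epsilon$. It
tends to ${\rm div}\,X$ where $w>0$. It tends to zero almost everywhere on
$\{w=0\}$, since the higher derivatives of $U$ vanish almost everywhere on
that set. By Fatou's lemma, $\int_{\{w>0\}}{\rm div}\,X$ is at most the
outward flux of $X$.

On a level set we have $X\cdot\nu=w(2+2z-h)$. This vanishes on $S_-$, where
$z=-1$ and $h=0$. On a boundary sphere with outward normal $n$ and second
fundamental form $k_\partial$, the Neumann condition gives
$X\cdot n=-w\,(k_\partial(\nu,\nu)+Y\cdot n)$. Because the sphere has $h=0$,
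this equals $w\kappa$, where $\kappa$ is the geodesic curvature of
$\partial S_t$ in $S_t$. The coarea formula, the Gauss-Bonnet theorem and
Eqs.~(\ref{euler}) and (\ref{divX}) now yield
\begin{equation}
\int_S\Big(\frac{8w}{2+w}-hw\Big)+2b\int_{\{d>D\}}w
\ \ge\ -2\pi\int_0^1\chi(S_t)\,dt\ \ge\ 4\pi(g-1).
\label{integrated}
\end{equation}
Multiplying Eq.~(\ref{U}) by $e^{2\min(d,D)}$ and integrating by parts gives
$2e^{2D}\int_{\{d>D\}}w\le\int_Sw$. Finally, for $c>0$,
\[
\frac{8w}{2+w}-cw\ \le\ 2\sqrt{2w}-cw\ \le\ \frac2c .
\]
Taking $c=h-be^{-2D}$ in Eq.~(\ref{integrated}) proves Eq.~(\ref{key}).

We turn to four dimensions, and first show that we may assume $G=G_\mu$ for
large $s$. Equation (\ref{asym}) gives
$R_G=-6+e^{-2s}{\rm div}_\gamma{\rm div}_\gamma q+o(e^{-2s})$, so
${\rm div}_\gamma{\rm div}_\gamma q\ge0$. Choose a smooth $\omega\ge0$ that
is supported in $[0,3]$, nondecreasing on $[0,1]$ and equal to one on
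$[1,2]$. For $\epsilon>0$ and large $s_*$, replace $r$ in $G_\mu$ by
\begin{equation}
\tilde r=r-\epsilon e^{-s_*}\int_{-\infty}^{s}\sinh(s-t)\,\omega(t-s_*)\,dt ,
\end{equation}
and cut off $G-G_\mu$ smoothly between $s_*+1$ and $s_*+2$. The first change
raises the scalar curvature of $G_\mu$ by
$2\epsilon e^{-s_*}\omega/\tilde r$, which is comparable to
$\epsilon e^{-2s_*}\omega$. On $[s_*,s_*+1]$ its cross terms with $G-G_\mu$
are $O(\epsilon e^{-4s_*}\omega)$, by the monotonicity of $\omega$. On
$[s_*+1,s_*+2]$ the loss is $o(e^{-2s_*})$. Thus Eq.~(\ref{constraint})
survives when $s_*$ is large. After a constant shift of $s$, the new metric
has the exact form $G_{\tilde\mu}$ near infinity, with
$\tilde\mu=\mu+O(\epsilon)$. The quantity ${\cal A}$ changes by a factor
that tends to one. It is therefore enough to prove (I) and (II) when the end
is the product of $\Sigma$ with the surface $ds^2+r^2d\theta^2$, which has
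curvature $-1$.

For (I), let $\tilde M=M$ and $0<a<2\pi$. For (II), let $\tilde M$ be the
covering space of $M$ with fundamental group $\pi_1(\Sigma)$, and let
$0<a<\infty$. By the hypothesis of (II), one lift of the end is
$(s_0,\infty)\times{\mathbb R}\times\Sigma$, and $\theta$ will refer to this
lift. For large $L$, write $\{s\le L\}$ for the complement of $\{s>L\}$.
Consider the regions $\Omega\subset\tilde M$ that have finite volume in
$\{s\le L\}$ and whose part in $\{s>L\}$ is the sector $0<\theta<a$. Let
$V_L(a)$ be the least three-volume of
\begin{equation}
T=\partial\Omega\cap\{s\le L\},
\end{equation}
again counting any part on the horizon. The function $V_L$ is Lipschitz. The
boundary of $T$ consists of the two copies of $\Sigma$ at $s=L$ with
$\theta=0$ and $\theta=a$.

We use the standard theory of this variational problem \cite{gmt}. A vector
field of unit divergence on the compact set $\{s\le L\}\subset M$ lifts to
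$\tilde M$ and bounds the volume of $\Omega\cap\{s\le L\}$ by a multiple of
its perimeter. A minimizer therefore exists, and $T$ is compact by the lower
density bound. The retraction $s\mapsto\min(s,L)$ and the truncation of
multiplicities do not increase volume, so $T$ also minimizes among all
homologous integral currents. In this dimension it is a smooth minimal
hypersurface away from $\partial T$ and the horizon. Near the horizon it is
$C^{1,1}$ with $H=0$ almost everywhere, and hence smooth. By the maximum
principle, a component of $T$ that touches the horizon is a component of the
horizon.

Both energy bounds will follow from one property of $V_L$. {\em Let $I$ be a
compact interval of allowed values of $a$, and let $\varphi$ be a smooth
function on $I$ with
\begin{equation}
\varphi''+\tfrac12\varphi'^2>\tfrac12\mu .
\label{test}
\end{equation}
Then, for all large $L$, the function $V_L-A_0\varphi$ has no local minimum
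in the interior of $I$.} This comparison principle is a weak spatial version
of Wall's bound on the stress tensor of a two-dimensional conformal field
theory in terms of entanglement entropy \cite{wall}. We prove it from
Eq.~(\ref{constraint}), with no appeal to holography.

We need the shape of $T$ near infinity. In the next two paragraphs the
constants are independent of $L$. They are also independent of $a$, provided
that the two boundary values of $\theta$ stay a fixed distance apart. Let
$(\sigma,\xi)$ be Fermi coordinates about a geodesic of the surface
$ds^2+r^2d\theta^2$, in which its metric is
$d\xi^2+\cosh^2\!\xi\,d\sigma^2$. Any linear combination $f$ of $\sinh\xi$
and $e^{-\sigma}\cosh\xi$ has Hessian equal to $f$ times this metric. On $T$
we then have $\Delta f=cf$ with $1\le c\le2$, so $f$ has no positive
interior maximum. The geodesic tangent to the circle $s=t-1$ at
$\theta=\theta'$ cuts off a half-plane that contains $(t,\theta')$ and lies
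in $|\theta-\theta'|\le Ce^{-t}$. Taking $f=\sinh\xi$, we see that $T$ misses
every such half-plane that misses $\partial T$. Beyond a fixed $s_1$, it is
thus confined to the disjoint tubes $|\theta|\le Ce^{-s}$ and
$|\theta-a|\le Ce^{-s}$, where we may assume $Ce^{-s_1}<1$. It separates the
two sides of each tube, and so projects onto $[s_1,L]\times\Sigma$. Using a
sector as a competitor for the upper bound, we find
\begin{equation}
2A_0(L-s_1)\ \le\ {\rm vol}(T\cap\{s>s_1\})\ \le\ V_L(a)\ \le\ 2A_0L+C(1+a).
\label{bounds}
\end{equation}

Each tube has bounded width. In it we use Fermi coordinates about the
central ray, with $\sigma=s$ on the ray. For large $C$, the functions
$\pm\sinh\xi-Ce^{-\sigma}\cosh\xi$ are negative at $s=s_1$ and on
$\partial T$. It follows that $|\xi|=O(e^{-\sigma})$ on $T$. Along any
sequence with $\sigma\to\infty$, the minimizers therefore converge locally,
as currents and in volume, to $\{\xi=0\}$ or to the half of it bounded by
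$\partial T$. The multiplicity is one because $\Omega$ lies on one side.
Allard's interior and boundary regularity theorems \cite{allard} and the
Schauder estimates then show that, beyond a fixed $s_2$, the part of $T$ in
each tube is a smooth graph
\begin{equation}
\xi=\xi(\sigma,y),\qquad (\sigma,y)\in[s_2,L]\times\Sigma,\qquad
\xi(L,y)=0,\qquad |\partial^j\xi|\le C_je^{-\sigma}.
\label{graph}
\end{equation}
Let $n$ and $k_T$ be the normal and the second fundamental form of $T$. On
the graphs, the Jacobi operator is
\begin{equation}
J=\Delta_T+{\rm Ric}(n,n)+|k_T|^2
=\partial_\sigma^2+\Delta_\gamma-1+O(e^{-2\sigma}),
\label{J}
\end{equation}
where the error is a second order operator whose coefficients, with their
derivatives, have the indicated size.

Suppose now that $V_L-A_0\varphi$ has an interior local minimum at $a$, with
$L$ large. Let $S$ be the boundary of $T$ at $\theta=a$, and let $N$ be the
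component of $T$ that contains it. Then $\pi_1(S)\to\pi_1(N)$ is injective,
because its composition with the map to $\pi_1(M)$ is. The outward conormal
of $N$ along $S$ is
$\eta=\cos\alpha\,\partial_s+r^{-1}\sin\alpha\,\partial_\theta$. By
Eq.~(\ref{graph}), the function $\alpha$ and its derivatives on $S$ are
$O(e^{-L})$.

We deform $N$ so that $S$ moves along $\partial_\theta$, while the other
boundary of $N$, if there is one, stays fixed. The normal velocity $u$ is
arbitrary, except that it equals $r\cos\alpha$ on $S$ and vanishes on the
other boundary. The first variation of the volume is
$\int_S\partial_\theta\cdot\eta$. Since $S$ is totally geodesic in
$\tilde M$ and $N$ is minimal, $k_T(\eta,\eta)=0$. The conormal therefore
turns toward $n$ at the rate $\partial_\eta u$. Using also
$\nabla_\theta\partial_\theta=-rr_s\partial_s+(r_\theta/r)\partial_\theta$,
we find that the conditions for a minimum are
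\begin{align}
\int_Sr\sin\alpha&=A_0\varphi' ,\label{first}\\
Q(u)\equiv-\int_NuJu+\int_Su\,\partial_\eta u
&\ge A_0\varphi''+\int_S(rr_s\cos\alpha-r_\theta\sin\alpha).
\label{second}
\end{align}

In particular $Q$ is bounded below for these boundary values, so the lowest
Dirichlet eigenvalue of $-J$ is nonnegative. It cannot be zero. Its positive
eigenfunction $u_0$ would give
$Q(u+tu_0)=Q(u)+2t\int_Su\,\partial_\eta u_0$, which is unbounded below by
Hopf's lemma. We may thus choose $u$ with $Ju=0$, and this $u$ is positive in
the interior of $N$. The Gauss equation gives
\begin{equation}
R_N-\frac{2\Delta u}{u}=R_G+|k_T|^2\ge-6 .
\label{gauss}
\end{equation}
As $S$ is totally geodesic, $h=\partial_\eta\ln u$ on $S$. Denoting the
average over $S$ by brackets, we can write Eq.~(\ref{second}) as
\begin{equation}
\langle h\cos^2\alpha\rangle\ \ge\
\big(1-\tfrac12\mu e^{-2L}\big)\langle\cos\alpha\rangle
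+e^{-2L}\varphi''+O(e^{-4L}).
\label{avg}
\end{equation}

We claim that
\begin{equation}
h=1+O(e^{-3L/2})\quad\hbox{pointwise on }S.
\label{hest}
\end{equation}
Increase $s_2$ so that, on the graph, $J$ has a negative zeroth order
coefficient and $Je^{-\sigma/2}\le-\frac12e^{-\sigma/2}$. On the graph ending
at $S$, write $u=u_1+u_2$, where $Ju_1=Ju_2=0$, the function $u_1$ vanishes
at $\sigma=s_2$, and $u_2$ vanishes at $\sigma=L$. The difference
$u_1-e^\sigma$ is $O(1)$ at $s_2$ and $O(e^{-L})$ at $L$, and
$J(u_1-e^\sigma)=O(e^{-\sigma})$. The maximum principle bounds it by
$Ce^{-\sigma/2}$, and the Schauder estimates give
$\partial_\eta u_1/u=1+O(e^{-3L/2})$ on $S$.

The function $u_2$ is positive for $\sigma<L$. By Harnack's inequality, its
values on $\sigma=L-1$ are comparable to one another. On $[L-1,L]$ we compare
it with multiples of the solution with boundary values $1$ and $0$, which is
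$C^1$-close to $\sinh(L-\sigma)/\sinh1$. This shows that the positive
function $\beta=-\partial_\eta u_2/u$ on $S$ obeys
$\max\beta\le C\min\beta$. Since $h=1-\beta+O(e^{-3L/2})$, Eq.~(\ref{avg})
forces $\min\beta=O(e^{-3L/2})$, which proves Eq.~(\ref{hest}).

Equation (\ref{first}) implies
$\langle\sin^2\alpha\rangle\ge\varphi'^2/r^2$. Expanding Eq.~(\ref{avg})
with the help of Eq.~(\ref{hest}), we obtain
\begin{equation}
\langle h\rangle\ \ge\ 1+e^{-2L}\big(\varphi''+\tfrac12\varphi'^2
-\tfrac12\mu\big)+O(e^{-3L}).
\label{lower}
\end{equation}
We now apply Eq.~(\ref{key}). If $\partial N=S$, it applies at once with
$b=0$. Otherwise $N$ contains the second graph, and we remove the part
$\sigma>L-1$ of that graph. On its band $L-2\le\sigma\le L-1$, the Harnack
and Schauder estimates bound $\nabla\ln u$ uniformly in $L$. We multiply $u$
there by a fixed positive function of $\sigma-L$ that equals one near $-2$
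and has a large logarithmic derivative at $-1$. This makes $h$ positive on
the new boundary. It changes the left side of Eq.~(\ref{gauss}) by a bounded
amount, and only at distance greater than $D=2L-C$ from $S$. Thus
$be^{-2D}=O(e^{-4L})$. The area of $S$ is exactly $2\pi(g-1)$, so
Eqs.~(\ref{key}) and (\ref{hest}) give
\begin{equation}
1\ \le\ \Big\langle\frac1{h-be^{-2D}}\Big\rangle
=2-\langle h\rangle+O(e^{-3L}).
\end{equation}
For large $L$ this contradicts Eqs.~(\ref{test}) and (\ref{lower}). The
comparison principle is proved.

To deduce (I), put $\varphi=2\ln\psi$, so that Eq.~(\ref{test}) becomes
$\psi''>\mu\psi/4$. Suppose that the Hill operator $-d^2/d\theta^2+\mu/4$
had a negative lowest Dirichlet eigenvalue on a compact subinterval of
$(0,2\pi)$. Its positive eigenfunction $\psi$ would obey this inequality in
the interior, with $\varphi\to-\infty$ at both endpoints. By
Eq.~(\ref{bounds}), $V_L-A_0\varphi$ would attain its minimum inside a
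smaller interval that does not depend on $L$, and we have just excluded this.
The origin of $\theta$ is arbitrary, so
\begin{equation}
\int_{\theta_0}^{\theta_0+2\pi}\Big(\psi'^2+\frac\mu4\psi^2\Big)d\theta\ge0
\qquad\hbox{whenever }\psi(\theta_0)=\psi(\theta_0+2\pi)=0 .
\label{hill}
\end{equation}
The choice $\psi=\sin\frac12(\theta-\theta_0)$ gives
$1+m\ge\frac1{2\pi}\int\mu\cos(\theta-\theta_0)\,d\theta$. Maximizing over
$\theta_0$ yields Eq.~(\ref{pet}).

To deduce (II), take $a=2\pi j$ for a positive integer $j$. For $x\in M$,
let $P(x)$ be the smaller of $j-1$ and the number of lifts of $x$ that lie in
$\Omega$. For $s\ge s_1$ the region $\Omega$ contains the sector
$1<\theta<2\pi j-1$, so $P=j-1$ there. The total variation of $P$, including
its jump to zero at the horizon, is therefore at most the volume of
$T\cap\{s\le s_1\}$. Each of the sets $\{P\ge i\}$, for $1\le i\le j-1$,
contains a neighborhood of infinity. The coarea formula and
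Eq.~(\ref{bounds}) give
\begin{equation}
V_L(2\pi j)\ \ge\ 2A_0(L-s_1)+(j-1){\cal A}.
\label{wind}
\end{equation}

For $\epsilon>0$, let $\psi$ solve $\psi''=(\mu+\epsilon)\psi/4$ with
$\psi(1)=0$ and $\psi'(1)=1$. The argument used for (I), applied in the
covering space, shows that $\psi$ has no later zero. Hence
$\varphi=2\ln\psi$ satisfies $2\varphi''+\varphi'^2=\mu+\epsilon$ on
$(1,\infty)$. Its derivative is bounded on $[2,\infty)$, since a large
positive $\varphi'$ decreases and a large negative one blows up in finite
time. The average of $\varphi'^2$ over $[2,a]$ therefore tends to
$m+\epsilon$. It follows that $m+\epsilon\ge0$ and, by the Cauchy-Schwarz
inequality, that $\varphi(a)\le(\sqrt{m+\epsilon}+o(1))\,a$. Suppose that
${\cal A}>2\pi A_0\sqrt{m+\epsilon}$. By Eqs.~(\ref{bounds}) and
(\ref{wind}), the function $V_L-2A_0L-A_0\varphi$ is bounded at $a=2$, and it
tends to $+\infty$ both as $a\to1$ and along $a=2\pi j$, uniformly in $L$. It
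then has an interior minimum on a fixed compact interval, which is
impossible. Letting $\epsilon\to0$ proves Eq.~(\ref{penrose}).

It remains to construct the bubbles of (III). We fold $\Sigma$ along the
fixed curves of its involution $\iota$, so that it bounds a thin handlebody
$B$ whose boundary bends sharply at the folds. Near each fixed curve,
\[
\gamma=dx^2+f^2dt^2,\qquad f=\cosh\sqrt2x,\qquad |x|\le x_0<\tfrac12 ,
\]
and $\iota$ reverses $x$. For small $\epsilon$, define $\zeta$ and $\rho$ on
$[0,x_0]$ by
\begin{equation}
\zeta'=\frac{\epsilon\,c(x)}{\sqrt{x^2+\epsilon^2}},\qquad
\rho'=\sqrt{1-\zeta'^2},\qquad \zeta(0)=0,\qquad\rho(0)=\epsilon .
\end{equation}
Here $c$ is a nonincreasing cutoff that equals one on $[0,x_0/2]$ and
vanishes near $x_0$. Regard $f$ and $\zeta$ as functions of $\rho$. Near each
fold, let $B$ be the region $|Z|\le\zeta$ with the metric
$d\rho^2+dZ^2+f^2dt^2$. For $x\le x_0/2$ this region is
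$\rho\ge\epsilon\cosh(Z/\epsilon)$, and
$f=\cosh\sqrt{2(\rho^2-\epsilon^2)}$ is an entire function of $\rho$, so $B$
is smooth. Over the rest of $\Sigma$, let $B$ be the product with the
interval $|Z|\le\zeta(x_0)$, with metric $\gamma+dZ^2$, divided by
$(y,Z)\sim(\iota y,-Z)$. The pieces join to form a compact oriented manifold
whose boundary is isometric to $(\Sigma,\gamma)$.

As $\epsilon\to0$, the function $f(\rho)$ tends to $\cosh\sqrt2\rho$ in
$C^2$, so $R_B\to-4$ uniformly. The mean curvature of $\partial B$ is
$H=-(f\zeta')'/(f\rho')$ near the folds, with primes denoting $d/dx$, and it
is zero elsewhere. It is nonnegative, because $f'/f\le2x$ makes
$f/\sqrt{x^2+\epsilon^2}$ decreasing. For $x\le x_0/2$ we have
$H\ge\epsilon/(x^2+\epsilon^2)-2\epsilon$. Adding the two sheets gives
\begin{equation}
\liminf_{\epsilon\to0}\int_{\partial B}H\ \ge\ \pi\ell\ >\ A_0 .
\label{excess}
\end{equation}
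Fix $\epsilon$ so that $-5<R_B<0$ and $\int H>A_0$.

Now take the product of $B$ with a line, with coordinate $\vartheta$. All
the remaining steps are invariant under translations of $\vartheta$. We
multiply the metric by $v^2$, where
\begin{equation}
-6\Delta v+Rv=-6v^3,\qquad v|_{\partial B}=1 .
\end{equation}
A small positive constant is a subsolution and $1$ is a strict
supersolution. There is thus a solution with $0<v\le1$, and its outward
normal derivative is positive by Hopf's lemma. The new metric has scalar
curvature $-6$ and boundary metric $d\vartheta^2+\gamma$. Its boundary mean
curvature $H+3\partial_nv$ is positive, with average greater than one. If we
first perform this step with the target curvature $-5$, the resulting
conditions $-6<R<0$, $H>0$ and $\int H>A_0$ are all open. They survive a
small change of the metric that replaces $\gamma$ by any nearby metric of
curvature $-2$. The construction therefore also applies to all nearby
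surfaces.

We attach the exterior by the parabolic method of Bartnik and of Shi and Tam
\cite{qs}. Let $g_s$ be a family of three-metrics, let
$k_0=\frac12\partial_sg_s$, and suppose that $H_0={\rm tr}\,k_0>0$. The
slices of $(H_0/h)^2ds^2+g_s$ have mean curvature $h$, and this metric has
scalar curvature $-6$ exactly when
\begin{equation}
\partial_sh=-\Delta_{g_s}\frac{H_0}h+\frac{H_0}{2h}(R_{g_s}+6)
-\frac h2\Big(H_0+\frac{|k_0|^2}{H_0}\Big).
\label{flow}
\end{equation}
This equation is parabolic, and its solution remains smooth as long as $h$
stays between positive constants. Let $g^-_s$, for small $s\le0$, be the
metrics of the hypersurfaces parallel to the boundary of our filling. Let
$g_s^+=e^{2s}d\vartheta^2+\gamma$. We join the two families by
\[
g_s=g^-_{\lambda(s)}+g^+_{s-\lambda(s)}-g^+_0 ,
\]
where $\lambda$ is smooth, $\lambda=s$ for $s\le-\delta$, $\lambda=0$ for
$s\ge\delta$, and $0\le\lambda'\le1$. For small $\delta$, the function $H_0$
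has a positive lower bound. The coefficients of Eq.~(\ref{flow}) and their
spatial derivatives are bounded uniformly in $\delta$, since no second
derivative in $s$ occurs.

We start the solution at $s=-2\delta$ with $h=H_0$. By uniqueness it
reproduces the metric of the filling up to $s=-\delta$, so the extension is
smooth. The functions $H_0|_{s=-2\delta}\pm C(s+2\delta)$ are barriers up to
$s=\delta$. For small $\delta$ we thus still have $h>0$ and
$\langle h\rangle>1$ at $s=\delta$. Beyond that point Eq.~(\ref{flow}) reads
$\partial_sh=-\Delta_\gamma h^{-1}+h^{-1}-h$. Its homogeneous solutions
$h^2=1+Ce^{-2s}$ are barriers, so the solution exists for all $s$ and
$p=e^{2s}(h-1)$ is bounded. This function obeys
\begin{equation}
\partial_sp={\rm div}_\gamma(h^{-2}\nabla p)+e^{-2s}p^2/h .
\end{equation}
Its average is therefore nondecreasing. Parabolic estimates bound all its
derivatives, so $\partial_sp-\Delta_\gamma p=O(e^{-2s})$ in every $C^j$ norm.
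Hence $p$ converges exponentially, with all derivatives, to a constant
$p_\infty>0$.

Finally we set $\vartheta=r_0\theta$, with $\theta\sim\theta+2\pi$ and any
$r_0>0$. In terms of $r=r_0e^s$, the exterior metric is
$dr^2/(r^2+2p_\infty r_0^2+o(1))+r^2d\theta^2+\gamma$. After a change of the
radial coordinate, it has the form (\ref{asym}) with $q=0$ and
\begin{equation}
\mu=m=-2p_\infty r_0^2 .
\end{equation}
Since $p_\infty$ does not depend on $r_0$, this proves (III). Surfaces that
meet its hypothesis exist in every genus. One may double a hyperbolic sphere
with $g+1$ geodesic boundary curves, whose lengths can be chosen freely.

Taken together, (I) and (II) extend the analysis of \cite{kp} from static
metrics depending on one coordinate to arbitrary maximal data in the stated
topological classes. Global $AdS_3\times\Sigma$ has $\mu=-1$ and saturates
Eq.~(\ref{pet}). The black holes (\ref{btz}) have
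${\cal A}=2\pi\sqrt m\,A_0$ and saturate Eq.~(\ref{penrose}). The mass gap
of the BTZ family also persists in five dimensions, in the sense that the
hypothesis of (II) raises the lower bound on $m$ from $-1$ to $0$.

By (I), any data with energy below that of $AdS_3\times\Sigma$ must contract
a loop of $\Sigma$, and (III) shows that such data exist. With vanishing
extrinsic curvature they solve the vacuum constraints. Their developments,
multiplied by a five-sphere carrying the five-form flux as in \cite{kp}, solve
the bosonic equations of type IIB supergravity. A negative cosmological
constant thus does not by itself exclude bubbles of arbitrarily negative
energy. There is no conflict with the Horowitz-Myers conjecture, whose
boundary conditions are different. We have not classified the cases of
equality in Eqs.~(\ref{pet}) and (\ref{penrose}), and we have not treated
non-maximal slices. It also remains open whether every point of the moduli
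space of $\Sigma$ admits bubbles.

\end{document}
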